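\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pd}{\Psi^\dagger}
\newcommand{\TR}{\langle\mathrm{TR}|}

\title{String field Hamiltonians for spectral curves of any degree,\\ and their infinite-time limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuji, Manabe and Watabiki attached a string field Hamiltonian to a class of hyperelliptic spectral curves and showed that topological recursion solves its Schwinger--Dyson equation. We construct such Hamiltonians for admissible algebraic spectral curves of any degree and genus, including higher ramification. We prove that the infinite-time limit defining the amplitudes exists to all orders in the string coupling, and that it is determined by a boundary state in finitely many modes. For generic curves of genus zero no boundary state is needed, and the vacuum amplitudes converge to the correlators of topological recursion. We also prove converses: the single Schwinger--Dyson equation implies all the $\cW$-constraints, and generically it has only one regular solution.
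\end{abstract}

\section{Introduction}

In the formalism of Ishibashi and Kawai \cite{IK}, a Hamiltonian $H$ is built from string creation and annihilation operators and satisfies the ``no big-bang'' condition $H|0\rangle=0$. It defines amplitudes
\begin{equation}\label{amp}
\lim_{T\to\infty}\langle0|\,e^{-TH}\,\Pd_{i_1}\cdots\Pd_{i_n}|0\rangle .
\end{equation}
If the limiting bra $\langle Z|$ exists, it satisfies the \emph{Schwinger--Dyson (SD) equation} $\langle Z|H=0$. Fuji, Manabe and Watabiki \cite{FMW} ask which Hamiltonians correspond to topological recursion (TR) \cite{EO}, and vice versa.

\paragraph{Previous results.}
The best answer we know of is that of \cite{FMW}. It treats the curves $y=q(x)\sqrt{\sigma(x)}/p(x)$, on which $x$ has degree two, subject to a bound on $\deg p$. For these it gives cubic Hamiltonians with finitely many couplings. The SD equation is replaced by a stronger, ``separated'' system, which is solved by TR under an analyticity ansatz.

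The existence of \eqref{amp} is assumed in \cite{FMW}, subject to an unspecified boundary condition at $T=\infty$. Without such a condition the limit can fail. Their Hamiltonian $\mathcal H$ for $y=\sqrt x$ \cite[\S4.3.1]{FMW} satisfies
\[
-\mathcal H\Pd(4)|0\rangle=\big(\tfrac{g_s}4+8\Pd(3)\big)|0\rangle,\qquad
-\mathcal H\Pd(\ell)|0\rangle=2\ell\,\Pd(\ell-1)|0\rangle\quad(\ell\le3),
\]
with $\Pd(0)=0$. Hence $\langle0|e^{-T\mathcal H}\Pd(4)|0\rangle=g_sT/4$, which diverges.

Several related results are known, and we use ideas from them.
\begin{itemize}
\item Hamiltonians of the form $\sum(\text{constraint})\times(\text{annihilator})$ come from \cite{IK} and from stochastic quantization \cite{JR,SY}. In \cite{SY} the equivalence of $\langle Z|H=0$ with the separate constraints is regarded as a fundamental assumption. Ambj{\o}rn and Watabiki \cite{AW} proposed $W_p$-type Hamiltonians, with such an equivalence, for the $(p,q)$ minimal strings.
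\item For several homogeneous models, including the generalized Kontsevich model, a single combination of the constraints determines the partition function \cite{MMMR,MMM}. We take from there the idea of pairing each constraint with the variable of its leading derivative.
\item Guo and Zhang \cite{GZ} proved Virasoro constraints at the poles of $x$, for simple ramification. Global higher loop equations appear in \cite{BE,EGMO}. For particular curves, $\cW$-constraints away from the ramification points are related to TR in \cite{BCU}, which notes the lack of a general theory.
\item With modes at the ramification points, TR is encoded by Airy structures \cite{KS,BBCCN} and cut-and-join operators \cite{A2}. Ishibashi \cite{I} builds a Hamiltonian directly from recursion kernels. These operators contain the kernel or the bidifferential $B$, unlike those of \cite{FMW} and ours. Our gap modes are analogous to the spectator variables of \cite{BBD}.
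\end{itemize}

\paragraph{What is new.}
Theorem \ref{main} removes the restrictions on $\deg x$, on $\deg p$ and on the order of ramification. It proves that the infinite-time limit exists and identifies the boundary condition exactly. It also derives the separated equations from the SD equation instead of imposing them. For $\deg x=2$ our Hamiltonian is cubic, but it differs from that of \cite{FMW}, as the example above shows it must. Theorem \ref{fmw} proves uniqueness for the original Hamiltonians too.

All statements hold order by order in the string coupling $\hbar=g_s$. Curves with logarithmic singularities are not treated.

\section{Construction and results}

\subsection{Spectral curves}

Let $\Sigma$ be a compact connected Riemann surface of genus $h$ with fixed $A$-cycles, and let $B$ be its normalized fundamental bidifferential. Let $x,y$ generate the function field of $\Sigma$, with $d=\deg x\ge2$. Write $m_a$ for the ramification index of $x$ at $a$. We assume that each zero $a$ of $dx$ is of one of three types.
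\begin{itemize}
\item[(a)] $y$ is holomorphic at $a$ and $dy(a)\neq0$. We put $s_a=m_a+1$.
\item[(b)] $y$ has a pole of order $m_a-s_a$, where $1\le s_a<m_a$ and $m_a\equiv\pm1\bmod s_a$.
\item[(c)] $y$ has a pole of order greater than $m_a$.
\end{itemize}
Let $\cR$ be the set of points of types (a) and (b). Let $\omega_{g,n}$ be the correlators of TR \cite{EO,BE} with $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$ and residues taken at $\cR$. This includes all curves of \cite{FMW}, on which the points of type (c) contribute no residue.

Let $\Omega$ be the space of meromorphic $1$-forms with poles only in $\cR$ and zero $A$-periods. For distinct points define the moments
\[
\cM(z_1,\dots,z_n)=\sum_{\pi}\prod_{I\in\pi}\ \sum_{g\ge0}\hbar^{2g-2+2|I|}\,\omega_{g,|I|}(z_I),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ into blocks.

We use the following known properties of TR (\cite{BBCCN}, \cite[\S2]{BBCKS}). First, $\omega_{g,n}\in\Sym^n\Omega$ for $2g-2+n>0$. Second, the \emph{abstract loop equations} hold. Let $a\in\cR$ and $1\le k\le m_a$, and let $\mathbf z$ run over the $k$-subsets of the $m_a$ points near $a$ lying over $x$. Let $\mathcal E_{g,n}$ be the coefficient of $\hbar^{2g+2n}$ in the part of $\sum_{\mathbf z}\cM(\mathbf z,w_1,\dots,w_n)/dx^k$ in which every block meets $\mathbf z$. Then
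\begin{equation}\label{ale}
\mathcal E_{g,n}=O\big((x-x(a))^{\,1-k+\lfloor s_a(k-1)/m_a\rfloor}\big)\qquad\text{for }(g,n)\ne(0,0).
\end{equation}

Fix a nonzero polynomial $p(x)$ such that $\hat y=p(x)y$ has poles only over $x=\infty$. Call a subset of a fibre of $x$ \emph{embedded} if $\hat y$ is injective on it and $d\hat y\ne0$ at its ramified points. Some statements use one of two conditions.
\begin{itemize}
\item[$(\mathrm U_r)$] For each $b\in x(\cR)$, the set $\cR\cap x^{-1}(b)$ is embedded and its ramification indices have sum at most $r$.
\item[(E)] For each $b\in x(\cR)$, the whole fibre $x^{-1}(b)$ is embedded.
\end{itemize}
Condition (E) says that the plane curve $(x,\hat y)$ is smooth over $x(\cR)$, and it implies $(\mathrm U_d)$. It holds for every curve of \cite{FMW}: with $p,q$ coprime, $\hat y=q\sqrt\sigma$ is a local coordinate at each finite branch point.

\subsection{Strings}

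Fix a finite set $S\subset\mathbb P^1\setminus x(\cR)$ containing $\infty$. The basic choice is $S=\{\infty\}$. Put $D=x^{-1}(S)$, let $\cO$ be the ring of rational functions of $x$ with poles only in $S$, and write
\[
\oint\gamma=\sum_{c\in S}\Res_{x=c}\gamma\,dx .
\]
Put $u_\infty=x$, and $u_c=1/(x-c)$ for finite $c\in S$. At each $a\in D$ over $c$, choose a coordinate $\zeta$ with $u_c=\zeta^{-m_a}$.

A \emph{mode} is a pair $i=(a,\ell)$ with $a\in D$ and $\ell=\ell_i\ge1$. Its \emph{length} is $|i|=\ell/m_a+\epsilon_a$. Here the $\epsilon_a$ are distinct rationals in $[0,1/d!)$, which serve only to make all lengths distinct. For a form $\eta$, let $\eta[i]$ be the coefficient of $\zeta^{\ell-1}d\zeta$ at $a$. For a function $f$, let $f\{i\}$ be the coefficient of $\zeta^{-\ell}$ at $a$.

The Fock space is $\cF=\C[\hbar^{\pm1}][\Pd_i]$, with $|0\rangle=1$ and $\Psi_i=\partial/\partial\Pd_i$. Near $a\in D$ put
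\[
\phi=\sum_{\ell\ge1}\big(\Pd_{a,\ell}\,\zeta^{\ell-1}+\ell\,\Psi_{a,\ell}\,\zeta^{-\ell-1}\big)d\zeta,\qquad J=\Delta+\hbar\phi .
\]
Here $\Delta$ is the Laurent polynomial obtained from the expansion of $y\,dx$ by deleting the modes of length greater than $N$. The integer $N$ is fixed in Lemma \ref{tri}.

Products of currents at distinct points are defined by Wick's rule. The contraction is $\hbar^2B_0$, where $B_0=d\zeta\,d\zeta'/(\zeta-\zeta')^2$ for two points near the same $a$, and $B_0=0$ otherwise. For $x$ near $c\in S$ put
\[
E_k(x)=\sum_{\mathbf z}\prod_{z\in\mathbf z}\frac{J(z)}{dx},\qquad e_k(x)=\sum_{\mathbf z}\prod_{z\in\mathbf z}y(z),
\]
where $\mathbf z$ runs over all $k$-subsets of the fibre over $x$. For $\psi\in\cF$, the series $E_k(x)\psi$ is invariant under monodromy, so it is a Laurent series in $u_c^{-1}$. The function $p^ke_k$ is a polynomial.

\subsection{The Hamiltonian}

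Fix $2\le r\le d$, and put $R_r=\bigoplus_{j<r}\cO\,\hat y^j$. Let
\[
\xi_k=\sum_{j=0}^{k-1}(-\hat y)^j\,p^{k-1-j}e_{k-1-j}.
\]
Thus $\xi_k(z)$ is the $(k-1)$st elementary symmetric function of the values of $\hat y$ at the other points of the fibre of $z$. The functions $\xi_1,\dots,\xi_r$ form an $\cO$-basis of $R_r$. For $f=\sum_k\varphi_k\xi_k$ with $\varphi_k\in\cO$, define the \emph{constraint}
\begin{equation}\label{L}
L_f=\hbar^{-1}\sum_{k=1}^r\oint\varphi_k\,p^{k-1}(E_k-e_k).
\end{equation}
Note that $L_1=0$, since $J-y\,dx$ has no residues.

The \emph{leading mode} of a nonconstant $f\in R_r$ is the longest $i$ with $f\{i\}\ne0$. A mode that is not the leading mode of any $f\in R_r$ is a \emph{gap}. Let $G$ be the set of gaps.

If $f$ has leading mode $i=(a,\ell)$ and $x(a)=c$, then $u_cf$ has leading mode $(a,\ell+m_a)$, with the same coefficient. Indeed, over $c$ the lengths of the polar terms increase by one, and new polar terms have length at most $1+\max_{a'}\epsilon_{a'}<1+|i|$. Over the other points of $S$ the pole orders do not increase.

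For each $a\in D$ and each class of $\ell\bmod m_a$ containing a non-gap, take the shortest such non-gap $i=(a,\ell)$. Choose $f_i\in R_r$ with leading mode $i$ and $f_i\{i\}=1$, and put $f_{(a,\ell+nm_a)}=u_c^nf_i$ for $n\ge0$. Subtracting leading terms shows that $1$ and the $f_i$, $i\notin G$, form a $\C$-basis of $R_r$. Define
\begin{equation}\label{H}
\boxed{\ H=H_r=\sum_{i\notin G}\ell_i\,L_{f_i}\Psi_i\ }
\end{equation}
This operator has degree at most $r+1$ in the string operators, and $H|0\rangle=0$. It is specified by finitely many constants: those in $S$, $p$, $e_k$, $\Delta$ and at most $d|S|$ chosen functions $f_i$. It does not involve $B$.

\subsection{States}

The \emph{weight} of a monomial $\mu=\hbar^k\Pd_{i_1}\cdots\Pd_{i_n}$ is $\wt\mu=\sum_j|i_j|-Nk$. A \emph{state} is a $\C[\hbar^{\pm1}]$-linear map $\langle Z|:\cF\to\C((\hbar))$ such that
\begin{equation}\label{growth}
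\operatorname{ord}_\hbar\langle Z|\mu\rangle\ge-\wt\mu/N\quad\text{for all monomials }\mu.
\end{equation}
It is \emph{stationary} if $\langle Z|H=0$. Let $\cF_G\subset\cF$ be the polynomials in the gap modes. A \emph{boundary state} is a state on $\cF_G$, extended by zero to all other monomials. The vacuum $\langle0|$ is an example.

A state is \emph{perturbative} if
\begin{equation}\label{pert}
\langle Z|e^{\sum t_i\Pd_i}|0\rangle=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{i_1,\dots,i_n}F_{g,n}[i_1,\dots,i_n]\,t_{i_1}\cdots t_{i_n}
\end{equation}
with symmetric $F_{g,n}$ and $F_{0,1}=y\,dx-\Delta$. Condition \eqref{growth} is then automatic, because each factor $\hbar^{-1}$ uses up a mode longer than $N$. The state $\TR$ is defined by $F_{0,2}=B-B_0$ and $F_{g,n}=\omega_{g,n}$ for $2g-2+n>0$.

A perturbative state is \emph{regular} if $F_{g,n}\in\Sym^n\Omega$ for $2g-2+n>0$ and $F_{0,2}+B_0-B\in\Sym^2\Omega$. This prescribes only the positions of the poles and the $A$-periods. It assumes no loop equation.

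\subsection{Results}

\begin{theorem}\label{main}
For every spectral curve as above and every $2\le r\le d$, the following hold.
\begin{enumerate}
\item[(1)] \emph{TR solves the SD equation:} $\TR H=0$.
\item[(2)] \emph{The limit exists.} For every boundary state $\langle\beta|$ and every $\psi\in\cF$, the limit
\[
\langle Z_\beta|\psi\rangle=\lim_{T\to\infty}\langle\beta|e^{-TH}|\psi\rangle
\]
exists, with exponential convergence at each order in $\hbar$. The map $\beta\mapsto Z_\beta$ is a bijection from boundary states to stationary states. Its inverse is restriction to $\cF_G$.
\item[(3)] \emph{The number of boundary modes.} If $r=d$, then $G$ is finite. If also \textup{(E)} holds, then $S$ can be chosen so that $|G|=h$.
\item[(4)] \emph{Uniqueness.} If $(\mathrm U_r)$ holds, then $\TR$ is the only regular stationary state.
\item[(5)] \emph{Separation.} If $r=d$ or $r=2$, a perturbative state is stationary if and only if $\langle Z|L_f=0$ for all $f\in R_r$.
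\item[(6)] \emph{The planar equation gives an algebraic curve.} Let $r=d$, and let $\langle Z|$ be any solution of $\langle Z|H=0$ of the form \eqref{pert}, with arbitrary $F_{0,1}$. Put $\tilde y\,dx=\Delta+F_{0,1}$. Then, for some $\rho_k\in\cO$,
\[
\tilde y^{\,d}+\sum_{k=1}^d(-1)^k\big(e_k+p^{1-k}\rho_k\big)\tilde y^{\,d-k}=0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{vac}
Let $h=0$ and assume \textup{(E)}. Take $r=d$ and $S$ as in \textup{(3)}. Then the vacuum amplitudes \eqref{amp} exist and equal $\TR\Pd_{i_1}\cdots\Pd_{i_n}|0\rangle$, to all orders in $\hbar$.
\end{corollary}

Indeed, $G$ is then empty, so $\TR$ restricts to the vacuum and (1) and (2) apply. This covers every genus-zero curve of \cite{FMW}. For $h>0$ some boundary data are unavoidable, since $H$ does not depend on the $A$-cycles while TR does. Under $(\mathrm U_r)$, exactly one boundary state has a regular limit.

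\begin{corollary}
Suppose that the zeros of $dx$ are simple, that their images are distinct, and that $p$ does not vanish at these images. Then, for any $d$ and $h$, TR is the unique regular solution of the SD equation of the \emph{cubic} Hamiltonian $H_2$.
\end{corollary}

This follows from (1) and (4), since $(\mathrm U_2)$ holds.

\begin{theorem}\label{fmw}
Let $\mathcal H$ be either Hamiltonian of \cite[Definitions 3.1, 4.1]{FMW}. Let $y=q\sqrt\sigma/p$ solve its planar equation, with $q\neq0$ at the roots of $\sigma$. Then the unseparated equation $\langle Z|\mathcal H=0$ has at most one regular solution with this disk amplitude. So the TR solution of \cite{FMW} is the only one.
\end{theorem}

Here regularity means that the differentials $\omega^{(g)}_n$ of \cite{FMW} lie in $\Sym^n\Omega$, after subtracting $B$ when $(g,n)=(0,2)$.

\section{The constraints: parts (1) and (6)}

\begin{lemma}\label{global}
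Let $w=(w_1,\dots,w_n)$ be generic points, and let $\mathbf z$ run over the $k$-subsets of the fibre over $x$. At each order in $\hbar$, the function
\begin{equation}\label{Phi}
p(x)^{k-1}\Big(\sum_{\mathbf z}\frac{\cM(\mathbf z,w)}{dx^k}-e_k(x)\cM(w)\Big)
\end{equation}
is holomorphic at every $b\in\C\setminus\{x(w_1),\dots,x(w_n)\}$.
\end{lemma}

\begin{proof}
Regard $\cM$ as a linear functional on formal products of symbols $[z]$ at distinct points. For each $a\in x^{-1}(b)$, take an independent variable $x_a$ near $b$ and an integer $0\le k_a\le m_a$. Let $\mathbf z_a$ run over the $k_a$-subsets of the points near $a$ over $x_a$, and put
\[
\kappa_a=\sum_{\mathbf z_a}\prod_{z\in\mathbf z_a}\hat y(z),\qquad
P_a=p(x_a)^{k_a}\sum_{\mathbf z_a}\prod_{z\in\mathbf z_a}\frac{[z]}{dx}-\kappa_a .
\]
The function $\kappa_a$ is holomorphic, and $P_a=0$ if $k_a=0$.

\emph{Claim: if $[w']$ is a product of symbols at generic points away from $a$, then $\cM(P_a[w'])/p(x_a)$ is holomorphic at $x_a=b$.} This function is single-valued and meromorphic in $x_a$. The subtraction of $\kappa_a$ removes exactly the terms in which every point of $\mathbf z_a$ carries its own factor $\omega_{0,1}$.

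If $a$ is unramified, the remaining terms are $p(x_a)$ times a holomorphic function.

If $a\in\cR$, they form a combination of the $p^{k_a}\mathcal E_{g,n}$ with $(g,n)\ne(0,0)$, whose coefficients do not depend on $x_a$. In type (a), each $\mathcal E_{g,n}$ is holomorphic by \eqref{ale}. In type (b) it has a pole of order at most $k_a-1$, and $p(b)=0$. The claim follows in both cases.

In type (c), $p$ vanishes at $b$ to order at least two. Consider a factor other than $\omega_{0,1}$ that contains $j\ge1$ points of $\mathbf z_a$. It is holomorphic near $a$, unless it is $B$ at two such points. After division by $dx^j$ it is therefore $O(|x_a-b|^{-j})$, and it is $o(|x_a-b|^{-1})$ if $j=1$. After multiplication by $p^j$ it is in all cases $o(|p|/|x_a-b|)$, and in particular bounded. Each term has at least one such factor, and its other factors are bounded. So $\cM(P_a[w'])/p=o(|x_a-b|^{-1})$, which proves the claim.

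Now let $I\subset x^{-1}(b)$ be nonempty. The function
\[
\cM\Big([w]\prod_{a\in I}P_a\Big)\Big/\prod_{a\in I}p(x_a)
\]
is holomorphic on a product of punctured discs, because points near different $a$ never meet. By the claim, its Laurent expansion has no negative power of any $x_a-b$. It is thus holomorphic on the polydisc. Finally, $p$ times \eqref{Phi} equals
\[
\sum_{\sum k_a=k}\cM\Big([w]\Big(\prod_a(\kappa_a+P_a)-\prod_a\kappa_a\Big)\Big)\Big|_{\text{all }x_a=x},
\]
and each term in the expansion of this expression is divisible by $p$.
\end{proof}

\begin{proposition}\label{constraints}
$\TR L_f=0$ for all $f\in R_d$.
\end{proposition}

\begin{proof}
By Wick's theorem and \eqref{pert}, $\TR J(z_1)\cdots J(z_n)|0\rangle$ is the expansion of $\cM(z_1,\dots,z_n)$. Indeed, $\Delta$ and the contractions restore the parts of $\omega_{0,1}$ and $\omega_{0,2}$ that were subtracted.

Choose small discs around the points of $S$. The series
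\[
\TR\,p^{k-1}(E_k-e_k)(x)\,J(w_1)\cdots J(w_n)|0\rangle
\]
is the Laurent expansion of \eqref{Phi} for $x$ near the boundary circles and all $x(w_j)$ inside the discs. Multiply it by $\varphi\in\cO$ and apply $\oint$. The result is the sum of the integrals over these circles. It vanishes, because by Lemma \ref{global} the integrand is holomorphic outside the discs.

The coefficient of $J(w_1)\cdots J(w_n)|0\rangle$ at the modes $i_1,\dots,i_n$ is $\hbar^n\Pd_{i_1}\cdots\Pd_{i_n}$ plus terms of lower degree. These vectors span $\cF$.
\end{proof}

Part (1) now follows from \eqref{H}. For (6) we use a converse of the residue theorem.

\begin{lemma}\label{res}
Let $\gamma=(\gamma_c)_{c\in S}$ be Laurent series at the points of $S$. If $\oint\varphi\gamma=0$ for all $\varphi\in\cO$, then $\gamma$ is the expansion of one element of $\cO$.
\end{lemma}

\begin{proof}
Subtract an element of $\cO$ so that $\gamma_c$ is regular for finite $c$ and $\gamma_\infty=O(1/x)$. Testing with powers of $x$ gives $\gamma_\infty=0$. Testing with powers of $u_c$ then gives $\gamma_c=0$.
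\end{proof}

In the situation of (6), we have $0=\langle Z|H\Pd_i|0\rangle=\ell_i\langle Z|L_{f_i}|0\rangle$ for $i\notin G$. Hence $\langle Z|L_f|0\rangle=0$ for all $f\in R_d$. At order $\hbar^{-1}$ this reads $\oint\varphi\,p^{k-1}(\tilde e_k-e_k)=0$ for all $\varphi\in\cO$, where the $\tilde e_k$ are the elementary symmetric functions of the $d$ branches of $\tilde y$. Lemma \ref{res} gives (6).

\section{The infinite-time limit: part (2)}

Let $L^\circ_f$ and $H^\circ$ be the operators \eqref{L} and \eqref{H} formed with the full series $y\,dx$ in place of $\Delta$. We recover $L_f$ and $H$ from them by the substitution
\begin{equation}\label{shift}
\Pd_j\longmapsto\Pd_j-\hbar^{-1}(y\,dx)[j]\qquad(|j|>N).
\end{equation}
With $J=y\,dx+\hbar\phi$, the definition of $\xi_k$ gives $p^{k-1}(E_k-e_k)\,dx=\hbar\sum_z\xi_k(z)\phi(z)+O(\hbar^2)$, the sum being over the fibre. Hence $L_f^\circ=\sum_{a\in D}\Res_af\phi+O(\hbar)$. In particular
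\begin{equation}\label{linear}
L^\circ_{f_i}=L_i^{\rm lin}+O(\hbar),\qquad
L_i^{\rm lin}=\Pd_i+\sum_{|j|<|i|}f_i\{j\}\Pd_j+(\text{terms linear in }\Psi).
\end{equation}

\begin{lemma}\label{tri}
For $N$ large enough, $H=H_{\rm free}+V$, where $H_{\rm free}=\sum_{i\notin G}\ell_i\Pd_i\Psi_i$ and $V$ sends each monomial to a finite combination of monomials of strictly smaller weight. Moreover $V\cF_G=0$.
\end{lemma}

\begin{proof}
Near $a\in D$ over $c$ we have
\[
\phi=-\frac1{m_a}\sum_\ell\big(\Pd_{a,\ell}\,u_c^{-\ell/m_a}+\ell\,\Psi_{a,\ell}\,u_c^{\ell/m_a}\big)\frac{du_c}{u_c}.
\]
So each term of $L^\circ_{f_i}$ is the constant term in $u_c$ of a scalar Puiseux series times a normally ordered product of at most $r$ such sums. The scalar series is a coefficient $\varphi_k$ of $f_i$ times one of finitely many series that do not depend on $i$.

Each $f_i$ is one of finitely many functions times $u_{c'}^n$, with $c'\in S$ and $n\le|i|$. The scalar series is therefore $O(u_c^{|i|+C'})$ with $C'$ independent of $i$. It follows that, in each normally ordered monomial of $L^\circ_{f_i}$, the length created minus the length annihilated is at most $|i|+C$. Here $C=C'+1$ allows for the $\epsilon_a$. Fix a positive integer $N>C$.

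By \eqref{linear}, the terms of $H^\circ-H_{\rm free}$ of order $\hbar^0$ lower the weight. The terms of higher order change it by at most $C-N<0$. The new terms produced by \eqref{shift} replace a factor of weight $|j|>N$ by one of weight $N$, so they also lower it.

On a given monomial only finitely many annihilators act nontrivially, and there are finitely many modes of bounded length. This gives finiteness. Every term of $V$ ends in some $\Psi_i$ with $i\notin G$, so $V\cF_G=0$.
\end{proof}

Fix $\psi\in\cF$ and a real number $w$. All weights lie in a discrete subgroup of $\mathbb Q$. So only finitely many monomials of weight at least $w$ can be reached from $\psi$ by applying $H$ repeatedly. Modulo smaller weights, $H$ acts on their span as a finite matrix. Letting $w\to-\infty$ defines
\[
e^{-TH}\psi=\sum_\mu c_\mu(T)\,\mu .
\]
By \eqref{growth}, only finitely many terms contribute to each order in $\hbar$ of the pairing of this series with a state.

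Write $H_{\rm free}\mu=\lambda_\mu\mu$. Then $\lambda_\mu$ is a nonnegative integer, and it is zero exactly when $\mu\in\cF_G$. Since $V\cF_G=0$,
\[
c_\mu(T)=e^{-\lambda_\mu T}c_\mu(0)-\sum_{\substack{\wt\mu'>\wt\mu\\ \lambda_{\mu'}>0}}V_{\mu\mu'}\int_0^Te^{-\lambda_\mu(T-\tau)}c_{\mu'}(\tau)\,d\tau .
\]
Descending induction on the weight gives
\[
c_\mu\in e^{-T}\C[T,e^{-T}]\ \text{ if }\lambda_\mu>0,\qquad
c_\mu\in\C+e^{-T}\C[T,e^{-T}]\ \text{ if }\lambda_\mu=0.
\]
Thus $\Pi\psi=\lim_{T\to\infty}e^{-TH}\psi$ exists coefficientwise and involves only gap modes. The convergence is exponential.

The map $\Pi$ does not raise weights, so $\langle Z_\beta|=\langle\beta|\Pi$ is a state. It is stationary because $\Pi H\psi=-\lim\frac d{dT}e^{-TH}\psi=0$. It restricts to $\beta$ because $H\cF_G=0$.

Conversely, let $\langle Z|$ be stationary. For every $w$, the vector $e^{-TH}\psi-\psi$ lies in $H\cF$ modulo weights smaller than $w$. By \eqref{growth}, $\langle Z|e^{-TH}=\langle Z|$. Hence $\langle Z|=\langle Z|\Pi=\langle Z_\beta|$, where $\beta$ is the restriction of $Z$. This proves (2).

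\section{Counting the gaps: part (3)}

\begin{lemma}\label{interp}
Let $b\notin S$, and let $I\subset x^{-1}(b)$ be embedded, with $\sum_{a\in I}m_a\le r$. Then $1,\hat y,\dots,\hat y^{r-1}$ span $\bigoplus_{a\in I}\cO_{\Sigma,a}/(x-b)$.
\end{lemma}

\begin{proof}
The map $Y\mapsto\hat y$ identifies $\C[Y]/\prod_{a\in I}(Y-\hat y(a))^{m_a}$ with this algebra.
\end{proof}

Let $\Gamma$ be the ring of meromorphic functions with poles only in $D$. Both $\Gamma$ and $R_d$ are free $\cO$-modules of rank $d$, so $\delta=\dim\Gamma/R_d$ is finite.

Consider the map sending a function to its polar parts at $D$. On $\Gamma$ its kernel is $\C\subset R_d$, and its cokernel has dimension $h$ by Riemann--Roch. On $R_d$ its cokernel therefore has dimension $h+\delta$. By elimination of leading terms, the gaps index a basis of this cokernel. Thus
\[
|G|=h+\delta .
\]

Since $x$ and $\hat y$ generate the function field, only finitely many fibres over $\C$ fail to be embedded. Under (E) none of them lies over $x(\cR)$, so we may put their base points in $S$. Lemma \ref{interp} then gives $\Gamma=R_d+(x-b)\Gamma$ for all $b\notin S$. By Nakayama's lemma $\delta=0$. This proves (3).

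\section{Uniqueness: part (4) and Theorem \ref{fmw}}

On the generating function \eqref{pert}, $\Pd_j$ acts as $\partial/\partial t_j$ and $\Psi_j$ acts as $t_j$, with the order of factors reversed. Shift the $\Pd_j$ so as to remove $F_{0,1}$. In both theorems the SD operator becomes
\begin{equation}\label{lead}
\sum_{i,j}K_{ij}\,t_i\frac{\partial}{\partial t_j}+Q(t)+O(\hbar),
\end{equation}
where $Q$ is quadratic and each row of $K$ is finite. For $H$ this is \eqref{linear}. For $\mathcal H$ it follows from the definitions in \cite{FMW}, where the term of order $\hbar^{-1}$ vanishes by the planar equation. We identify a form with its sequence of expansion coefficients, so that $K$ maps forms to sequences.

\begin{lemma}\label{diff}
Suppose that \eqref{lead} has two different regular solutions. Then there are a finite-dimensional space $W\subset\Omega$ with $KW\subset W$ and a nonzero $\tau\in\Sym^nW$ with $\sum_{j=1}^nK^{(j)}\tau=0$. Here $K^{(j)}$ acts on the $j$th factor.
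\end{lemma}

\begin{proof}
Let $\tau\in\Sym^n\Omega$ be a nonzero difference of coefficients $F_{g,n}$, with $2g-2+n$ minimal. Let $F_2(t)$ be the term of order $\hbar^0$ in the exponent of \eqref{pert}. The equation at order $\hbar^0$ is
\[
\sum K_{ij}t_i\partial_jF_2+Q=0.
\]
If $(g,n)=(0,2)$, subtracting the two copies of this equation gives $\sum_jK^{(j)}\tau=0$.

Otherwise the two generating functions differ by $\hbar^{2g-2+n}e^{F_2}\,\Theta(t)$ plus higher orders, and $\tau$ is a homogeneous component of $\Theta$. Applying \eqref{lead} and using the displayed equation gives $\sum K_{ij}t_i\partial_j\Theta=0$. So again $\sum_jK^{(j)}\tau=0$.

Let $W$ be the smallest subspace with $\tau\in W^{\otimes n}$. It is spanned by the contractions of $\tau$ in its last $n-1$ factors. Reduce the first factor modulo $W$ in the identity $\sum_jK^{(j)}\tau=0$. Only the term $j=1$ survives, and so $KW\subset W$.
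\end{proof}

\begin{proof}[Proof of (4)]
The state $\TR$ is regular and stationary. Suppose there is another, and take $W,\tau$ from Lemma \ref{diff}. By \eqref{linear},
\[
(K\eta)[i]=\ell_i\sum_{a\in D}\Res_af_i\eta\quad(i\notin G),\qquad (K\eta)[i]=0\quad(i\in G).
\]
The matrix $K$ is lower triangular, so it acts on sequences truncated at any given length. There its eigenvalues are the $\ell_i>0$ for $i\notin G$, and zero. Its rank equals the number of nonzero eigenvalues, so the eigenvalue zero is semisimple.

The space $W$ embeds in a long enough truncation. Hence $W=W_0\oplus W_+$, where $KW_0=0$ and $W_+$ is invariant with positive eigenvalues. The operator $\sum_jK^{(j)}$ is then invertible on every summand of $W^{\otimes n}$ other than $W_0^{\otimes n}$. So $W_0$ contains some $\eta\neq0$.

The $f_i$ and $1$ span $R_r$, and $\eta$ is holomorphic at $D$. The residue theorem therefore gives
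\[
\sum_{a\in\cR}\Res_af\eta=0\qquad\text{for all }f\in R_r.
\]
For every $M$, the map $R_r\to\bigoplus_{a\in\cR}\cO_{\Sigma,a}/(x-x(a))^M$ is onto. Indeed, it is $\cO$-linear, so the Chinese remainder theorem and Nakayama's lemma reduce this to one fibre and $M=1$. That case follows from $(\mathrm U_r)$ and Lemma \ref{interp}.

Hence $\eta$ has no poles. Its $A$-periods vanish, so $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fmw}]
Put $m=1$ if $\deg\sigma$ is even and $m=2$ if it is odd. Put $\widetilde\Psi=\sum_\ell x^{-\ell/m-1}\Pd(\ell)$, and let $\Delta(x)$ now denote the background function of \cite{FMW}. Apart from tadpoles, the terms of $-\mathcal H$ with exactly one annihilator are
\[
\sum_\ell\ell\,[x^{-\ell/m}]\big(g_s\,p\,\widetilde\Psi^2+2\Delta\widetilde\Psi\big)\,\Psi(\ell).
\]
The shift is $\widetilde\Psi\mapsto\widetilde\Psi+g_s^{-1}(y-\Delta/p)$. Identify a sequence $(c_\ell)$ with the form $\sum c_\ell x^{-\ell/m-1}dx$. Then
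\[
K\eta=2m\,d\Big(\frac{q\sqrt\sigma\,\eta}{dx}-P_\eta(x^{1/m})\Big),
\]
where the polynomial $P_\eta$ removes the nonnegative powers of $x^{1/m}$ at infinity.

Suppose there are two regular solutions, and take $W\ne0$ from Lemma \ref{diff}. For $\eta\in W$ we have $K\eta\in W$, so $dP_\eta(x^{1/m})$ extends meromorphically to $\Sigma$. Then either $P_\eta(x^{1/m})$ is a polynomial in $x$, or $x^{1/2}$ is itself meromorphic on $\Sigma$. In both cases $dP_\eta(x^{1/m})$ is holomorphic over finite $x$.

The vector field $q\sqrt\sigma/dx$ is holomorphic and nonzero at each finite branch point. So if $\eta$ has a pole of order $j\ge1$ there, then $K\eta$ has a pole of order $j+1$. Since $W$ is finite-dimensional and $K$-invariant, its elements have no poles. Their $A$-periods vanish, so $W=0$, a contradiction.
\end{proof}

\section{Separation: part (5)}

The constraints imply stationarity by \eqref{H}. For the converse, undo \eqref{shift} and drop the superscript $\circ$. Now $J=y\,dx+\hbar\phi$, and the $L_f$ preserve $\cF^+=\C[\hbar][\Pd_i]$. Perturbative states map $\cF^+$ to $\C[[\hbar]]$.

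\subsection{Facts about free fields}

Let $\mathsf e_k$ be the $k$th elementary symmetric polynomial in the $d$ currents of the Heisenberg vertex algebra of rank $d$. We use the following known theorem (\cite{AM}, \cite[\S3]{BBCCN}): \emph{$\mathsf e_1,\dots,\mathsf e_d$ strongly generate a vertex subalgebra}, namely $\cW(\mathfrak{gl}_d)$ at self-dual level. Thus each product $\mathsf e_{k(n)}\mathsf e_l$ is a combination of normally ordered monomials in the $\mathsf e_j$ and their derivatives. The same holds for $\mathsf e_1,\mathsf e_2$ alone, since $\frac12{:}\mathsf e_1\mathsf e_1{:}-\mathsf e_2$ is the standard Virasoro vector. This is where we use $r\in\{2,d\}$.

Near each $c\in S$, the fields $J/(\hbar\,dx)$ on the $d$ sheets have the operator products of $d$ free currents, and monodromy permutes them. They define a twisted module, written in powers of $1/x$ when $c=\infty$. The vector $\hbar^k\mathsf e_k$ acts in it as $E_k$.

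The fields $X,Y$ of permutation-invariant vectors obey the usual consequences of Wick's theorem. They commute after multiplication by $(x-x')^M$, for $M$ large. Expansion along the diagonal gives
\begin{equation}\label{ope}
X(x)Y(x')=\sum_{n}\frac{(X_{(n)}Y)(x')}{(x-x')^{n+1}},\qquad
\Big[\oint\alpha X,\oint\gamma Y\Big]=\sum_{n\ge0}\frac1{n!}\oint\alpha^{(n)}\gamma\;X_{(n)}Y .
\end{equation}

Let $\cW_v$ be the $\C[\hbar]$-span of the iterated normally ordered products of derivatives of $E_1,\dots,E_r$ that have conformal weight $v$. In particular $\cW_0=\C[\hbar]$. Then
\begin{equation}\label{close}
E_{k(n)}E_l\in\hbar^2\,\cW_{k+l-n-1}\qquad(n\ge0).
\end{equation}
To see this, note that a monomial in derivatives of $\mathsf e_{k_1},\mathsf e_{k_2},\dots$ occurring in $\mathsf e_{k(n)}\mathsf e_l$ has $\sum k_j\le k+l-1$. Changing the sign of all currents shows that we may keep only those with $\sum k_j\equiv k+l\bmod2$. So $\sum k_j\le k+l-2$, which gives \eqref{close}.

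By \eqref{close}, skew-symmetry, the noncommutative Wick formula and induction on the weight, we also have $X_{(n)}Y\in\cW_{v+v'-n-1}$ for all $X\in\cW_v$ and $Y\in\cW_{v'}$.

\subsection{The constraints close}

\begin{lemma}\label{inv}
Let $\nu\ge0$, and let $\langle Z|$ be a perturbative state with $\langle Z|L_f\equiv0\bmod\hbar^\nu$ on $\cF^+$ for all $f\in R_r$. Then $\langle Z|[L_f,L_{f'}]\equiv0\bmod\hbar^{\nu+1}$ for all $f,f'\in R_r$.
\end{lemma}

\begin{proof}
Put $\Lambda=\C[\hbar]/(\hbar^{\nu+1})$ and $\cO_\Lambda=\Lambda\otimes\cO$. Let $\mathcal Z$ be the set of $\C[\hbar]$-linear maps $\cF^+\to\Lambda$ that annihilate all $\hbar L_f$. It contains the reductions of $\langle Z|$ and of $\TR$. Write $\langle\cdots\rangle$ for a matrix element between any member of $\mathcal Z$ and any vector of $\cF^+$.

\emph{Claim: for each $X\in\cW_v$ there is $\chi_X\in p^{-v}\cO_\Lambda$ such that $\widetilde X=X-\chi_X$ satisfies $\langle\widetilde X\rangle\in p^{1-v}\cO_\Lambda$ for all such matrix elements.} This means that the series at all $c\in S$ are the expansions of one such function.

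The claim is trivial for $v=0$. For $E_k$ it holds with $\chi=e_k$, by Lemma \ref{res}. It is preserved by linear combinations and by derivatives. It remains to treat $X_{(-1)}Y$, where $X,Y$ have weights $v,v'\ge1$ and the claim is known in weights below $v+v'$. Consider
\[
\Xi(x,x')=(x-x')^M\,p(x)^{v-1}p(x')^{v'-1}\,\big\langle\widetilde X(x)\widetilde Y(x')\big\rangle .
\]
For $M$ large the two fields can be exchanged. So $\Xi$ has bounded pole orders in both variables, and each of its coefficients in one variable lies in $\cO_\Lambda$ as a function of the other. Functions in $\cO$ with bounded pole orders form a finite-dimensional space. Hence $\Xi\in\Lambda\otimes\cO\otimes\cO$.

The coefficient of $(x-x')^M$ in the expansion of $\Xi$ along the diagonal therefore lies in $\cO_\Lambda$. By \eqref{ope}, this says
\[
\Big\langle X_{(-1)}Y-\chi_X\widetilde Y-\chi_Y\widetilde X-\chi_X\chi_Y+\sum_{n\ge0}\varrho_n\,X_{(n)}Y\Big\rangle\in p^{2-v-v'}\cO_\Lambda,
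\]
where
\[
\varrho_n=\frac{(p^{v-1})^{(n+1)}}{(n+1)!\,p^{v-1}}\in p^{-n-1}\cO .
\]
The field $X_{(n)}Y$ has weight $v+v'-n-1$. So the claim holds for $X_{(-1)}Y$ with $\chi=\chi_X\chi_Y-\sum_n\varrho_n\chi_{X_{(n)}Y}$.

By \eqref{L}, \eqref{ope} and \eqref{close}, the commutator $[L_f,L_{f'}]$ is a finite sum of terms $\oint\gamma X$ with $X\in\cW_v$ and $\gamma\in p^{v-1}\cO$. Since $\gamma\langle\widetilde X\rangle\in\cO_\Lambda$, the residue theorem gives $\oint\gamma\langle\widetilde X\rangle=0$. Thus the commutator acts on every member of $\mathcal Z$ as the same scalar $\sum\oint\gamma\chi_X\in\Lambda$. This scalar is zero, by Proposition \ref{constraints} and $\TR0\rangle=1$.
\end{proof}

\subsection{End of the proof}

Let $\langle Z|$ be perturbative and stationary. We show by induction on $\nu$ that $\langle Z|L_f\equiv0\bmod\hbar^\nu$ for all $f\in R_r$. The case $\nu=0$ is trivial.

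Write $\langle Z|L_{f_i}=\hbar^\nu\theta_i+O(\hbar^{\nu+1})$, where $\theta_i$ is a linear functional on $\C[\Pd]$. Stationarity and Lemma \ref{inv} give
\[
\sum_{i\notin G}\ell_i\,\theta_i\Psi_i=0,\qquad \theta_iL_j^{\rm lin}=\theta_jL_i^{\rm lin}.
\]
Multiply the first identity on the right by $L_j^{\rm lin}$. Using $[\Psi_i,L_j^{\rm lin}]=f_j\{i\}$ and the second identity, we get
\[
\theta_j\Big(\ell_j+\sum_{i\notin G}\ell_iL_i^{\rm lin}\Psi_i\Big)+\sum_{i\notin G,\ |i|<|j|}\ell_i\,f_j\{i\}\,\theta_i=0 .
\]
The operator in parentheses preserves each finite-dimensional space of polynomials of bounded total length. By \eqref{linear} it is triangular there, with positive diagonal, so it is invertible. Induction on $|j|$ gives $\theta_j=0$ for all $j\notin G$. This completes the induction on $\nu$, and the proof of Theorem \ref{main}. \qed

\section{Examples}

\paragraph{Plane curves with one point at infinity.}
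Let $d,d'$ be coprime, and take a smooth affine curve
\[
y^d=x^{d'}+\sum_{id+jd'<dd'}c_{ij}x^iy^j.
\]
Take $p=1$, $S=\{\infty\}$, $x=\zeta^{-d}$ and $y\sim\zeta^{-d'}$. The function $(-1)^{k-1}x^n\xi_k$ has leading term $\zeta^{-nd-(k-1)d'}$. Hence
\[
H_d=\frac1\hbar\sum_{k=1}^d\sum_{n\ge0}(-1)^{k-1}\big(nd+(k-1)d'\big)\Big(\Res_{x=\infty}x^n(E_k-e_k)\,dx\Big)\Psi_{nd+(k-1)d'},
\]
where the term $(k,n)=(1,0)$ is absent. The boundary modes are the $(d-1)(d'-1)/2$ Weierstrass gaps at infinity. Condition (E) holds, so all parts of Theorem \ref{main} apply.

\paragraph{Minimal strings.}
Let $x=T_d(z)$ and $y=T_{d'}(z)$ be Chebyshev polynomials of coprime degrees, and take $p=1$. The zeros of $dx$ and $dy$ are disjoint. The fibre over $\pm1$ consists of the points $z=\cos(\pi j/d)$ with $0\le j\le d$ and $j$ of fixed parity. On it $y=\cos(\pi jd'/d)$ is injective. So (E) holds, and Corollary \ref{vac} applies to every $(d,d')$ minimal string curve.

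\paragraph{The Airy curve and cut-and-join.}
Let $x=z^2$ and $y=z$. Put $\alpha_\ell=\Pd_\ell$ and $\alpha_{-\ell}=\ell\Psi_\ell$ for $\ell\ge1$, and $\alpha_0=0$. The first example gives $H=\sum_\ell\ell\,\Pd_\ell\Psi_\ell-\hbar\mathsf W$, where
\[
\mathsf W=\frac3{16}\Psi_3-\frac14\sum_{\ell\ \rm odd}\ell\sum_{n+n'=\ell-3}(-1)^n{:}\alpha_n\alpha_{n'}{:}\,\Psi_\ell .
\]
The operator $\mathsf W$ lowers $\sum\ell$ by three. Differentiation in $T$ then verifies
\[
\langle0|e^{-TH}=\langle0|\exp\Big(\frac{1-e^{-3T}}3\,\hbar\mathsf W\Big).
\]
The limit gives $F_{1,1}[3]=\frac1{16}$ and $F_{0,3}[1,1,1]=\frac12$, as TR requires. Up to normalization, it is Alexandrov's cut-and-join formula for the Kontsevich--Witten tau function \cite{A1}. In this example the cut-and-join operator is thus the interaction term of $H$, a relation of the kind asked for in \cite[\S2.1]{FMW}.

\end{document}
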